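\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cur}[1]{\llbracket #1\rrbracket}
\newcommand{\mres}{\mathbin{\llcorner}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\spt}{spt}
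\DeclareMathOperator{\spine}{spine}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Per}{Per}

\title[Generic regularity via Lebesgue differentiation]{Generic regularity in dimensions 9 and 10\\ via Lebesgue differentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chodosh, Mantoulidis and Schulze that area-minimizing hypersurfaces are generically smooth in ambient dimensions $9$ and $10$. Their nonlinear separation estimate is replaced by the fact that a monotone function is differentiable almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

An area-minimizing hypersurface in a space of dimension $n+1$ is smooth away from a closed set of Hausdorff dimension at most $n-7$ \cite{Simons,Fed70}, and singular examples exist as soon as $n+1\geq 8$ \cite{BDG}. Can the singularities be removed by a small change in the data of the minimization problem?

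In ambient dimension $8$ the answer is yes, by work of Hardt--Simon \cite{HS85} for the Plateau problem and of Smale \cite{Smale} for minimizers in a homology class. Dimensions $9$ and $10$ were settled by Chodosh--Mantoulidis--Schulze \cite{CMS23}. The same authors reorganized and sharpened the Euclidean argument in \cite{CMS24}, and with Wang they reached dimension $11$ \cite{CMSW}. Here we give a simpler proof of the results of \cite{CMS23}. The main one is:

\begin{theorem}[Plateau problem]\label{theo:plateau}
Suppose that $8\leq n+1\leq 10$ and that $\Gamma^{n-1}\subset\RR^{n+1}$ is a smooth closed oriented submanifold. Then every $C^\infty$ neighborhood of $\Gamma$ contains a normal graph $\Gamma'$ over $\Gamma$ that bounds a smooth compact oriented hypersurface of least area.
\end{theorem}

Theorem \ref{theo:plateau.generic} shows more: for an open and dense set of boundaries, every minimizing integral current is such a hypersurface. The same construction also treats closed manifolds.

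\begin{theorem}[Homology minimizers]\label{theo:homology}
Suppose that $8\leq n+1\leq 10$ and that $(N^{n+1},g)$ is a closed oriented Riemannian manifold. Then every $C^\infty$ neighborhood of $g$ contains a metric for which each nonzero class in $H_n(N,\ZZ)$ has a least-area representative $\sum_i k_i\cur{M_i}$, where the $k_i$ are integers and the $M_i$ are finitely many disjoint smooth closed oriented hypersurfaces.
\end{theorem}

The set of such metrics is in fact comeager; see Theorem \ref{theo:homology.generic}.

The proofs in \cite{CMS23,CMS24,CMSW} place a minimizer in a monotone family and rest on a nonlinear \emph{separation estimate}: if one leaf comes within distance $r$ of a singular point of another, then their parameters differ by $O(r^{2+\eps})$. That estimate is obtained by following the two leaves through all scales, and is then fed into a packing or Sard-type argument. Our proof needs neither step. It runs as follows, with
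\begin{equation}\label{eq:kappa}
\kappa_n=\tfrac{n-2}{2}-\sqrt{\tfrac{(n-2)^2}{4}-(n-1)}\in(1,2]
\end{equation}
denoting the smaller root of $\kappa(n-2-\kappa)=n-1$.

\begin{enumerate}
\item[(i)] \textbf{A family from a forcing term.} Keeping the boundary and the metric fixed, we push the minimizer with a force of strength $t$ supported near one regular point. Locally this gives an increasing family of sets $E_t$. For almost every $t$ the boundary of $E_t$ has a normal velocity $u>0$, which is a Jacobi field away from the force.

\item[(ii)] \textbf{A singular leaf sweeps out much volume.} At a singular point $x$, the integral of $u$ over the part of the leaf in $B_r(x)$ is not $O(r^{n-\kappa})$ for any $\kappa<\kappa_n$. This is a linear statement about a single leaf.

\item[(iii)] \textbf{Little volume is available.} For any $p<8$, the singular points of all the leaves lie in countably many sets $\cS$ for which $\dist(\cdot,\cS)^{-p}$ is integrable.

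\item[(iv)] \textbf{Differentiation.} The function $V(t)=\int_{E_t}\dist(\cdot,\cS)^{-p}$ is bounded and monotone, so $V'(t)$ is finite for almost every $t$. For $x\in\cS$ the integral in (ii) is at most $V'(t)r^p$. Hence almost every leaf is smooth provided that
\[ n-\kappa_n<8,\qquad\text{that is,}\qquad n+1\leq 10. \]

\item[(v)] \textbf{Removing the force.} In the Plateau problem we place the force in a collar of the boundary and cut the collar off. In a closed manifold we absorb the force into the metric by an explicit formula.
\end{enumerate}

\begin{remark}[Earlier work]
The use of monotone families goes back to \cite{HS85}, and the exponent $\kappa_n$ plays the same role as in \cite{CMS23}. Step (ii) is a weak form of Simon's decay theorem \cite{Simon08}; see also \cite{Wang}. Its exponent comes from an eigenvalue bound of Simons \cite{Simons} and Zhu \cite{Zhu}. Step (iii) is a version of the cone-splitting estimate for families in \cite{CMS23,CMS24}. Minkowski-type bounds for families were obtained by Li \cite{Li}, and the covering argument is of the kind used by Cheeger--Naber \cite{CN}. Making a minimizer unique by trimming a collar or by a conformal change, and treating connected pieces separately, follow \cite{Smale,CMS23}. Ordering minimizers by means of submodularity is a standard device; see \cite[\S2]{DFV} for a recent use.

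We prove all of these ingredients in the form that we need, and quote only the classical regularity theory recalled in Section \ref{sec:prelim}. To our knowledge, step (iv) and the way the family is produced and used in (i) and (v) are new. The argument does not reach dimension $11$.
\end{remark}

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and states the results we quote. Steps (ii)--(iv) are carried out in Section \ref{sec:families} and step (i) in Section \ref{sec:forcing}. Sections \ref{sec:plateau} and \ref{sec:homology} deduce the two theorems. Appendix \ref{app:link} contains a proof of the eigenvalue bound.

\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $n\geq7$ and $(N,g)$ is either $\RR^{n+1}$ or a closed connected oriented Riemannian manifold of dimension $n+1$. In Theorem \ref{theo:homology} the components of a disconnected manifold can be treated one at a time.

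\subsection{Currents}
A \emph{current} is a compactly supported integral $n$-current $T$ with $\partial T=\cur{\Gamma}$. Here $\Gamma$ is a smooth closed oriented submanifold if $N=\RR^{n+1}$, and $\Gamma=\emptyset$ if $N$ is closed. The mass of $T$ is $\MM(T)$ and its mass measure is $\|T\|$. The set $\reg T$ consists of the points of $\spt T\setminus\Gamma$ near which $\spt T$ is a smooth embedded hypersurface, and $\sing T$ is the rest of $\spt T\setminus\Gamma$.

For an integer-valued $f\in BV_{\rm loc}(N)$ we abbreviate $\partial(\cur{N}\mres f)$ to $\partial f$. The unit normal $\nu_T$ is chosen so that it points outward when $T$ is the boundary of a set. The \emph{class} of $T$ consists of the currents $T+\partial f$, and such a current determines $f$ up to an additive constant. In $\RR^{n+1}$ these are all the currents with the same boundary as $T$. A \emph{minimizer} has least mass in its class. We call it \emph{simple} if it has multiplicity one and $\reg T$ is nonempty and connected.

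In a small ball disjoint from $\Gamma$ we can write $T=\partial\phi$ with $\phi$ integer-valued, and then \cite[\S27]{SimonGMT}
\begin{equation}\label{eq:layers}
T=\sum_{k\in\ZZ}\partial\cur{\{\phi\geq k\}},\qquad \|T\|=\sum_{k\in\ZZ}\|\partial\cur{\{\phi\geq k\}}\|.
\end{equation}
Apply the submodularity of perimeter to the superlevel sets of $\phi+f$ and $\phi+f'$. Since $\cH^n(\Gamma)=0$, we obtain
\begin{equation}\label{eq:lattice}
\MM(T+\partial\min\{f,f'\})+\MM(T+\partial\max\{f,f'\})\leq\MM(T+\partial f)+\MM(T+\partial f').
\end{equation}

We call $R$ a \emph{piece} of $T$ if $\|T\|=\|R\|+\|T-R\|$. By the triangle inequality, a piece of a minimizer is a minimizer. The same holds if a linear functional is added to the mass.

\subsection{Classical regularity theory}
For a set $E$ of locally finite perimeter, $\partial E$ denotes the support of its perimeter measure, and $\reg E$ and $\sing E$ are the regular and singular parts of $\partial E$. We use the following facts.

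\smallskip\noindent\textbf{(R1) Interior regularity and compactness} \cite{Giusti,Maggi,Morgan,SimonGMT}.
Let $h$ be smooth, and let $E$ minimize $\Per(E)-\int_Eh$ under compactly supported changes in an open set $U$. Then $\dim\sing E\leq n-7$ and $\reg E$ has mean curvature $h$. For $x\in\partial E$ and small $r$, the area of $\partial E\cap B_r(x)$ is comparable to $r^n$, with locally uniform constants. If $g_j\to g$ and $h_j\to h$ smoothly, any sequence of corresponding sets has a subsequence converging in $L^1_{\rm loc}$ to such a set. The perimeter measures then converge, the boundaries converge locally in Hausdorff distance, and the convergence is smooth and one-sheeted near regular points of the limit.

If $h=0$ we call $E$ a \emph{minimizing set}. A \emph{minimizing cone} is a dilation-invariant minimizing set in $\RR^{n+1}$, and it is \emph{nonflat} if it is singular at $0$. Every blow-up sequence of a minimizing set at a singular point subconverges to a nonflat minimizing cone, and these cones form a compact family.

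If a current $T$ minimizes $\MM(T+\partial f)-\int fh$, then each set $\{\phi\geq k\}$ in \eqref{eq:layers} minimizes $\Per(E)-\int_Eh$. The statements above therefore carry over to such currents away from $\Gamma$, with one-sheeted convergence near regular points of multiplicity one. Since $\cH^{n-1}(\sing T)=0$, each component of $\reg T$, taken with multiplicity one, is a piece of $T$ with no boundary outside $\Gamma$ \cite[4.1.20]{Fed69}.

\smallskip\noindent\textbf{(R2) Strong maximum principle} \cite{Simon87,Ilmanen}.
If $E\subset E'$ are minimizing sets, then a component of $\partial E$ and a component of $\partial E'$ either coincide or are disjoint. If $T$ is a minimizer, each component of $\spt T\setminus\Gamma$ has connected regular part. The regular part of a minimizing cone is also connected \cite{BG}.

\smallskip\noindent\textbf{(R3) Boundary regularity} (\cite[Corollary 11.2]{HS79}, \cite[Corollary 2]{White}).
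If $T$ is a minimizer in $\RR^{n+1}$, then $\spt T$ is a smooth hypersurface near each component of $\Gamma$. The component is either
\begin{itemize}
\item an \emph{edge}: it is the boundary of this hypersurface, and $T$ has multiplicity one nearby; or
\item a \emph{seam}: it lies in the interior of the hypersurface, and on its two sides $T$ has the same orientation and multiplicities $k$ and $k+1$, with $k\geq1$.
\end{itemize}

\smallskip\noindent\textbf{(R4) Persistence of smoothness} \cite{Allard72,Allard75}.
Let $T_j$ be minimizers, either in $\RR^{n+1}$ with boundaries $\Gamma_j\to\Gamma$ smoothly, or in a fixed class of a closed manifold with metrics $g_j\to g$ smoothly. Then a subsequence converges to a minimizer $T$ of the limit problem, and the supports converge in Hausdorff distance. If $T=\cur{M}$ for a smooth compact hypersurface $M$, then the $T_j$ in this subsequence are eventually of the same form.

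\smallskip
A \emph{Jacobi field} on the regular part of a minimizing set is a solution of
\[ \Delta u+(|A|^2+\Ric(\nu,\nu))u=0. \]
No condition is imposed near the singular set.

\section{Monotone families of minimizers}\label{sec:families}

In this section $U\Subset N$ is open.

\subsection{Growth of positive Jacobi fields}

\begin{lemma}\label{lemm:cone}
Let $\bC$ be a nonflat minimizing cone and $v$ a positive Jacobi field on $\reg\bC$. If $K\subset\reg\bC$ is compact and $\beta<\kappa_n$, then $\lambda^\beta\inf_{\lambda K}v\to\infty$ as $\lambda\to0$.
\end{lemma}

\begin{proof}
Let $\Sigma=\reg\bC\cap\partial B_1$ and $a=|A|$ on $\Sigma$. Fix $b\in(\beta,\kappa_n)$, so that $b(n-2-b)<n-1$. By Lemma \ref{lemm:link} there is a compactly supported Lipschitz function $\varphi$ on $\Sigma$ with
\[ \int_\Sigma\varphi^2=1,\qquad \Lambda:=\int_\Sigma a^2\varphi^2-|\nabla\varphi|^2>b(n-2-b). \]
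In terms of $w(s,\omega)=\log v(e^{-s}\omega)$, the Jacobi equation reads
\[ w_{ss}+w_s^2-(n-2)w_s+\Delta_\Sigma w+|\nabla_\Sigma w|^2+a^2=0. \]
Multiply by $\varphi^2$, integrate over $\Sigma$, and put $y(s)=\int_\Sigma\varphi^2w_s$. We have $\int\varphi^2w_s^2\geq y^2$, and integration by parts gives $\int\varphi^2(\Delta_\Sigma w+|\nabla_\Sigma w|^2)\geq-\int|\nabla\varphi|^2$. Therefore
\[ y'\leq-q(y),\qquad q(y):=y^2-(n-2)y+\Lambda. \]
Now $q(b)>0$, and $q(y)\geq q(b)+(b-y)^2$ for $y\leq b$ because $b<\frac{n-2}2$. If $y\leq b$ at some time, then $y$ would reach $-\infty$ in finite time. But $y$ is defined on all of $\RR$, so $y>b$ everywhere.

Integrating, we find $\int_\Sigma\varphi^2\log v(\lambda\,\cdot)\geq b\log(1/\lambda)-C$ for $\lambda\leq1$. Thus $\sup_{\spt\varphi}v(\lambda\,\cdot)\geq c\lambda^{-b}$. Each $v(\lambda\,\cdot)$ is a positive Jacobi field on the connected manifold $\reg\bC$, so the Harnack inequality on $K\cup\spt\varphi$ gives $\inf_{\lambda K}v\geq c'\lambda^{-b}$.
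\end{proof}

\begin{proposition}\label{prop:growth}
Let $E$ be a minimizing set in $U$, let $u$ be a positive Jacobi field on $M=\reg E$, and let $x\in\sing E$. Then for every $\kappa<\kappa_n$,
\[ \limsup_{r\to0}\,r^{\kappa-n}\int_{M\cap B_r(x)}u=\infty. \]
\end{proposition}

\begin{proof}
Suppose not. Let $m(r)>0$ be a median of $u$ on $M\cap B_r(x)$, so that each of $\{u\leq m(r)\}$ and $\{u\geq m(r)\}$ contains at least half of the area. The lower area bound gives $m(r)\leq Cr^{-\kappa}$ for small $r$.

Fix $\beta\in(\kappa,\kappa_n)$. The positive sequence $2^{-k\beta}m(2^{-k})$ tends to zero, so infinitely many of its terms are at least as large as all later ones. This gives radii $r_j\to0$ with
\begin{equation}\label{eq:median}
m(\lambda r_j)\leq\lambda^{-\beta}m(r_j)\qquad\text{for }\lambda=1,\tfrac12,\tfrac14,\dots
\end{equation}
Blow up at $x$ by the factors $r_j^{-1}$. Along a subsequence, the rescaled sets converge to a nonflat minimizing cone $\bC$. Using the smooth convergence, regard $u_j=u/m(r_j)$ as a function on an exhaustion of $\reg\bC$.

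Choose a compact $K\subset\reg\bC\cap B_1$ containing more than half of the area of $\partial\bC\cap B_1$. For fixed $\lambda$ and large $j$, the graph over $\lambda K$ contains more than half of the area of the rescaled hypersurface in $B_\lambda$. Hence
\begin{equation}\label{eq:between}
\inf_{\lambda K}u_j\leq\frac{m(\lambda r_j)}{m(r_j)}\leq\sup_{\lambda K}u_j.
\end{equation}
Since $\reg\bC$ is connected, the case $\lambda=1$ and the Harnack inequality bound $u_j$ above and below on compact sets. A subsequence therefore converges locally smoothly to a positive Jacobi field $v$ on $\reg\bC$. By \eqref{eq:median} and \eqref{eq:between}, $\inf_{\lambda K}v\leq\lambda^{-\beta}$ for all dyadic $\lambda\leq1$. This contradicts Lemma \ref{lemm:cone}.
\end{proof}

\subsection{Cone-splitting and an integrable weight}
For a nonflat minimizing cone $\bC$, let $\spine\bC$ be the subspace of directions in which $\bC$ is translation invariant. It is contained in $\sing\bC$, so its dimension is at most $n-7$.

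\begin{lemma}\label{lemm:split}
Let $\bC,\bC'$ be nonflat minimizing cones and $y\in\RR^{n+1}$. If one of the sets $\bC$ and $\bC'+y$ contains the other, then $y\in\spine\bC$.
\end{lemma}

\begin{proof}
Taking complements if necessary, assume that $\bC\subset\bC'+y$. By scaling, $\bC\subset\bC'+\lambda y$ for all $\lambda>0$, and so $\bC\subset\bC'$. Both boundaries contain $0$, so $\bC=\bC'$ by (R2). Thus $\bC\subset\bC+\lambda y$ for all $\lambda>0$, which makes the Jacobi field $\langle y,\nu\rangle$ nonnegative. It is bounded, so by Lemma \ref{lemm:cone} it is not everywhere positive. By the classical strong maximum principle it vanishes identically. This says that $\partial_y1_{\bC}=0$.
\end{proof}

\begin{proposition}\label{prop:weight}
Let $\mathcal F$ be a family of minimizing sets in $U$ that is totally ordered by inclusion, and let $0<p<8$. Then $\bigcup_{E\in\mathcal F}\sing E$ is contained in a countable union of sets $\cS_i\subset U$ with
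\[ \int_U\dist(\cdot,\cS_i)^{-p}<\infty. \]
\end{proposition}

\begin{proof}
For small $\delta>0$, call a pair $(x,r)$ \emph{$\delta$-conical} if $r\leq\delta^2$, $B_{r/\delta}(x)\subset U$, and there is an $E\in\mathcal F$ such that, within $B_{1/\delta}\subset T_xN$, the set $r^{-1}\exp_x^{-1}(E)$ differs from some nonflat minimizing cone by a set of measure at most $\delta$.

\begin{claim}\label{clai:flat}
For every $\gamma\in(0,1)$, all sufficiently small $\delta$ have the following property. If $(x,r)$ is $\delta$-conical, there is a subspace $\Pi\subset T_xN$ of dimension at most $n-7$ such that
\[ \dist(r^{-1}\exp_x^{-1}x',\Pi)<\gamma\quad\text{whenever $x'\in B_r(x)$ and $(x',r)$ is $\delta$-conical.} \]
\end{claim}

\begin{proof}[Proof of claim]
Otherwise there are counterexamples $(x_j,r_j)$ with $\delta_j\to0$. Pass to a subsequence along which the associated rescaled sets converge to a nonflat minimizing cone $\bC$. The conclusion fails for $\Pi=\spine\bC$, at some points $x_j'$. Along a further subsequence their rescaled positions converge to a point $y\notin\spine\bC$. The change of rescaled normal coordinates from $x_j'$ to $x_j$ subconverges to a rigid motion, so the sets associated with $(x_j',r_j)$ subconverge to $\bC'+y$ for a nonflat minimizing cone $\bC'$. Since $\mathcal F$ is totally ordered, one of the two limits contains the other. This contradicts Lemma \ref{lemm:split}.
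\end{proof}

In the situation of the claim, any $\gamma r$-separated set of such points $x'$ has at most $C_0\gamma^{7-n}$ elements, where $C_0=C_0(n)$. Fix $\eps\in(0,8-p)$, then $\gamma$ with $C_0\leq\gamma^{-\eps}$, and then $\delta$ as in the claim. Define
\[ \cS_i=\{x\in U:(x,r)\text{ is $\delta$-conical for all }r\leq1/i\}. \]
By (R1), every singular point of every $E\in\mathcal F$ lies in some $\cS_i$.

If $x\in\cS_i$ and $r\leq1/i$, then $\cS_i\cap B_r(x)$ is covered by at most $\gamma^{7-n-\eps}$ balls of radius $\gamma r$ centered on $\cS_i$. By induction on $m$, the set $\cS_i$ is covered by at most $C_i\gamma^{m(7-n-\eps)}$ balls of radius $\gamma^m/i$. So the $r$-neighborhood of $\cS_i$ has volume $O(r^{8-\eps})$. Since $p<8-\eps$, the integral is finite.
\end{proof}

\subsection{Almost every moving leaf is smooth}
Let $(E_t)_{t\in I}$ be an increasing family of minimizing sets in $U$, indexed by an open interval. Suppose that $s_j\downarrow t$ and $E_{s_j}\to E_t$ in $L^1$. By (R1), over an exhaustion of $\reg E_t$ the boundary $\partial E_{s_j}$ is the outward normal graph of a function $w_j\geq0$, and $w_j\to0$ locally smoothly.

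\begin{definition}
A Jacobi field $u$ on $\reg E_t$ is a \emph{velocity at time $t$} if $w_j/(s_j-t)\to u$ locally uniformly for some such sequence $s_j$.
\end{definition}

\begin{theorem}\label{theo:local}
Let $n+1\leq10$. For almost every $t\in I$, if there is a positive velocity at time $t$, then $\sing E_t=\emptyset$.
\end{theorem}

\begin{proof}
Since $n\leq9$ and $\kappa_n>1$, we can choose $\kappa<\kappa_n$ so that $p:=n-\kappa<8$. Let $\cS_i$ be given by Proposition \ref{prop:weight}, and set
\[ W_i=\dist(\cdot,\cS_i)^{-p},\qquad V_i(t)=\int_{E_t}W_i. \]
Each $V_i$ is bounded and nondecreasing. By Lebesgue's theorem, for almost every $t$ all the $V_i$ have a finite derivative at $t$. Fix such a $t$, and let $u>0$ be a velocity at time $t$.

Let $K\subset\reg E_t$ be compact. For large $j$, the set $E_{s_j}\setminus E_t$ contains the region between $K$ and the graph of $w_j$. Integrate $W_i$ over this region in Fermi coordinates. Since $W_i$ is continuous with values in $[0,\infty]$, Fatou's lemma gives
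\[ \int_KuW_i\leq\lim_{j\to\infty}\frac{V_i(s_j)-V_i(t)}{s_j-t}=V_i'(t). \]
As $K$ is arbitrary,
\begin{equation}\label{eq:key}
\int_{\reg E_t}uW_i\leq V_i'(t)<\infty.
\end{equation}
Suppose that $x\in\sing E_t$. Then $x\in\cS_i$ for some $i$, so $W_i\geq r^{-p}$ on $B_r(x)$, and \eqref{eq:key} gives
\[ \int_{\reg E_t\cap B_r(x)}u\leq V_i'(t)\,r^{n-\kappa}. \]
This contradicts Proposition \ref{prop:growth}.
\end{proof}

\begin{remark}
For $n+1\geq11$, take any $\kappa<\kappa_n$ and $p<8$. The finite measure $uW_i\,\cH^n\mres\reg E_t$ then has infinite upper $(n-\kappa-p)$-density at each point of $\cS_i\cap\sing E_t$. By \cite[Theorem 3.2]{SimonGMT}, the conclusion of Theorem \ref{theo:local} becomes $\dim\sing E_t\leq n-8-\kappa_n$. This is the exponent of \cite{CMS24}.
\end{remark}

\section{Pushing a minimizer with a force}\label{sec:forcing}

From now on $n+1\leq10$. Let $T$ be a simple minimizer that is the only minimizer in its class. Let $\Omega\subset N$ be an open set that meets $\reg T$ and satisfies $\overline\Omega\cap\Gamma=\emptyset$.

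Choose a small geodesic ball $D\Subset\reg T$ and Fermi coordinates $(y,z)$ near the closure of a cylinder $Q=D\times(-2\sigma,2\sigma)$, so that
\[ \overline Q\subset\Omega,\qquad \overline Q\cap\spt T=\overline D\times\{0\},\qquad\partial_z=\nu_T\text{ on }D. \]
Write the volume form as $\mu\,dy\,dz$. Fix nonnegative functions $\chi\in C_c^\infty(D)$ and $\zeta\in C_c^\infty((-2\sigma,2\sigma))$ with $\chi\not\equiv0$, with $\zeta'\leq0$ on $[-\sigma,2\sigma)$, and with $\zeta'(0)<0$. Set
\[ \psi=\chi(y)\zeta(z)/\mu,\qquad Y=\psi\,\partial_z,\qquad h=-\Div Y=-\chi\zeta'/\mu. \]
Then $h\geq0$ outside $O:=D\times(-2\sigma,-\sigma)$, and $h>0$ somewhere on $D\times\{0\}$. Consider the functional
\[ J_t(S)=\MM(S)+t\int\langle Y,\nu_S\rangle\,d\|S\|. \]
Its second term is linear in $S$, and the divergence theorem gives
\begin{equation}\label{eq:Jf}
J_t(T+\partial f)=\MM(T+\partial f)-t\int fh+(\text{a term independent of }f).
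\end{equation}

\begin{proposition}\label{prop:family}
There are $\tau>0$ and minimizers $T_t$ of $J_t$ in the class of $T$, for $t\in(0,\tau)$, with the following properties.
\begin{enumerate}
\item[(a)] As $t\to0$, $\spt T_t\to\spt T$ in Hausdorff distance. Near any compact subset of $\reg T$, the current $T_t$ is eventually a multiplicity-one graph converging smoothly to $T$.
\item[(b)] $\reg T_t\cap\Omega$ lies in a single component $M_t$ of $\reg T_t$, on which $T_t$ has multiplicity one.
\item[(c)] $\sing T_t\cap\Omega=\emptyset$ for almost every $t\in(0,\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: existence, (a) and (b).} Let $N_0=N$ if $N$ is closed. Otherwise let $N_0$ be a closed ball containing $\overline Q\cup\spt T$ in its interior; the nearest-point projection onto $N_0$ does not increase $J_t$. For small $t$ we have $J_t\geq\frac12\MM$. By the compactness theorem for integral currents, the set $\cM_t$ of $J_t$-minimizers in the class of $T$ that are supported in $N_0$ is nonempty and compact.

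Any $S_t\in\cM_t$ satisfies $\MM(S_t)\leq(1+Ct)\MM(T)$. By uniqueness of $T$, it follows that $S_t\to T$ and $\MM(S_t)\to\MM(T)$ as $t\to0$. So (R1) and \eqref{eq:Jf} give (a), however $S_t$ is chosen. For small $t$, therefore, each $S\in\cM_t$ is supported in the interior of $N_0$, misses $O$, and is a single smooth graph over $D$ within $Q$.

Each component of $\reg S$ defines a piece of $S$. By the lower area bound in (R1), any component that meets $\Omega$ has area at least some $c>0$ independent of $t$ and $S$. Since $\reg T$ is connected, it contains a compact connected domain $K\supset\overline D$ with $\cH^n(K)>\MM(T)-c$. For small $t$, the graph over $K$ carries all but less than $c$ of the mass of $S$. So only the component containing this graph can meet $\Omega$. This proves (b) for every $S\in\cM_t$.

\smallskip
\emph{Step 2: a monotone choice.} Write each $S\in\cM_t$ as $T+\partial f$. The function $f$ is constant on $O$, and we normalize it to vanish there. By the Poincar\'e inequality and $BV$ compactness, $f\in L^1(N_0)$ depends continuously on $S$. Let $T_t=T+\partial f_t$ be an element of $\cM_t$ that maximizes $\int_{N_0}f$.

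Let $s<t$, and put $f_-=\min\{f_s,f_t\}$ and $f_+=\max\{f_s,f_t\}$. By \eqref{eq:lattice} and \eqref{eq:Jf},
\[ J_s(T+\partial f_-)+J_t(T+\partial f_+)\leq J_s(T_s)+J_t(T_t)-(t-s)\int(f_+-f_t)h. \]
The last integral is nonnegative, because $f_+-f_t$ is nonnegative and vanishes on $O$. Hence $T+\partial f_+\in\cM_t$. The choice of $f_t$ then forces $f_+=f_t$ on $N_0$. In other words,
\begin{equation}\label{eq:monotone}
f_s\leq f_t\quad\text{on }N_0\text{ whenever }s<t.
\end{equation}

\emph{Step 3: a positive velocity.} By \eqref{eq:monotone}, the function $t\mapsto\int_{N_0}f_t$ has a finite derivative at almost every $t$. Fix such a $t$ and let $s\downarrow t$. Then $\|f_s-f_t\|_{L^1(N_0)}=O(s-t)$, and in particular $T_s\to T_t$. By (R1), over an exhaustion of $M_t$ the current $T_s$ is the graph of a function $w_s$, with $w_s\to0$ locally smoothly.

Near a compact subset of $M_t$, the function $f_s-f_t$ differs from the signed indicator function of the region between $M_t$ and the graph by a locally constant integer. This integer is zero for $s$ near $t$, since $f_s\to f_t$ in $L^1$. Hence $u_s=w_s/(s-t)$ is nonnegative and bounded in $L^1_{\rm loc}(M_t)$.

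The mean curvatures of $T_s$ and $T_t$ are $sh$ and $th$. Subtracting the two equations gives $L_su_s=-h_s$, where $h_s\to h$ locally smoothly and $L_s$ is a linear elliptic operator whose coefficients converge locally smoothly to those of
\[ L=\Delta+|A|^2+\Ric(\nu,\nu)+t\,\partial_\nu h. \]
By interior estimates, along some sequence $s_j\downarrow t$ the $u_{s_j}$ converge locally smoothly to a solution $u\geq0$ of $Lu=-h$ on $M_t$. On $M_t$ we have $h\geq0$ and, provided $\tau$ is small, $h\not\equiv0$. Thus $u$ is a nonnegative supersolution that is not identically zero. Since $M_t$ is connected, $u>0$.

\smallskip
\emph{Step 4: proof of (c).} There are no singular points in $Q$. Cover $(\Omega\cap\operatorname{int}N_0)\setminus\spt Y$ by countably many small balls $B$ contained in that set. In each of them write $T=\partial\phi$, and for $k\in\ZZ$ put
\[ E_t^k=B\cap\{\phi+f_t\geq k\}. \]
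For fixed $B$ and $k$, these are minimizing sets that increase with $t$. By \eqref{eq:layers}, (R2) and (b), the support of $T_t$ in $B$ is the locally finite disjoint union of the boundaries $\partial E_t^k$, and $\reg E_t^k\subset M_t$. Since $h=0$ in $B$, for almost every $t$ the function $u$ from Step 3 restricts to a positive velocity of $(E_t^k)_t$ at time $t$. Applying Theorem \ref{theo:local} to these countably many families gives (c).
\end{proof}

\section{Theorem \ref{theo:plateau}: the Plateau problem}\label{sec:plateau}

Let $\cG$ be a small open neighborhood, in the $C^\infty$ topology, of a given smooth closed oriented $(n-1)$-dimensional submanifold of $\RR^{n+1}$ in the space of its normal graphs. Theorem \ref{theo:plateau} is contained in the following statement.

\begin{theorem}\label{theo:plateau.generic}
For $\Gamma$ in an open and dense subset of $\cG$, every minimizer with boundary $\cur{\Gamma}$ equals $\cur{M}$ for a smooth compact oriented hypersurface $M$ with $\partial M=\Gamma$.
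\end{theorem}

We deduce it from the next lemma, which is proved afterwards.

\begin{lemma}\label{lemm:plateau}
If $\Gamma$ bounds a simple minimizer, then there are $\Gamma'$ arbitrarily $C^\infty$-close to $\Gamma$ for which the minimizer is unique and equals $\cur{M'}$ for a smooth compact hypersurface $M'$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:plateau.generic} assuming Lemma \ref{lemm:plateau}]
Label the components of $\Gamma\in\cG$ consistently as $\Gamma_1,\dots,\Gamma_q$. For nonempty $P\subset\{1,\dots,q\}$ put $\Gamma_P=\bigcup_{i\in P}\Gamma_i$. Let $\cB_P$ be the set of $\Gamma\in\cG$ for which $\Gamma_P$ bounds a simple minimizer that either has a singular point or contains some $\Gamma_j$ with $j\notin P$ in its support.

We claim that $\cB_P$ is nowhere dense. Given $\Gamma\in\cB_P$, perturb $\Gamma_P$ as in Lemma \ref{lemm:plateau}, obtaining a unique smooth minimizer $M'$. Then translate the remaining components slightly so that none of them is contained in $M'$. By (R4), the resulting boundary has a neighborhood disjoint from $\cB_P$. This proves the claim.

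It now suffices to show that the conclusion holds when $\Gamma$ lies in none of the finitely many sets $\cB_P$. Let $T$ be a minimizer with boundary $\cur{\Gamma}$, and let $X$ be a component of $\spt T$. Giving $X$ multiplicity one and the orientation of $T$ defines a piece $R$ of $T$. By (R1) and (R3), $\partial R=\cur{\Gamma_P}$, where $P$ indexes the edges in $X$. The set $P$ is nonempty, since a nonzero minimizer in $\RR^{n+1}$ has a boundary. Removing the edges does not disconnect $X$, so $R$ is simple by (R2).

Because $\Gamma\notin\cB_P$, the set $X$ is smooth and contains no seams. The multiplicity of $T$ on $X$ is then constant, and it equals one near the edges. So $T\mres X=\cur{X}$ for every component $X$.
\end{proof}

To prove Lemma \ref{lemm:plateau} we trim collars. Let $T$ be a multiplicity-one minimizer with boundary $\cur{\Gamma}$. By (R3), all components of $\Gamma$ are edges. Put $d=\dist(\cdot,\Gamma)$. For small $\lambda>0$, the tube $\{d=\lambda\}$ meets $\spt T$ transversely in a submanifold $\Gamma^\lambda$, and $\Gamma^\lambda\to\Gamma$ smoothly as $\lambda\to0$. The current
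\[ T^\lambda=T\mres\{d>\lambda\} \]
is a minimizer with boundary $\cur{\Gamma^\lambda}$, and it is simple if $T$ is.

\begin{lemma}\label{lemm:trim}
For small $\lambda>0$, $T^\lambda$ is the only minimizer with its boundary.
\end{lemma}

\begin{proof}
Let $S$ be a minimizer with $\partial S=\partial T^\lambda$, and put $S'=S+(T-T^\lambda)$. Then $\partial S'=\partial T$ and
\[ \MM(S')\leq\MM(S)+\MM(T-T^\lambda)=\MM(T). \]
So $S'$ is a minimizer and equality holds. It follows that $\spt S'$ contains the collar $\spt T\cap\{d<\lambda\}$.

Let $R$ be a component of $\reg T$. It defines a nonzero minimizer, so it has a boundary and meets the collar. The set $R\setminus\sing S'$ is connected because $\dim\sing S'\leq n-7$. Consider the points of this set near which $R$ is contained in $\spt S'$. They form a nonempty open subset, which is also closed because minimal hypersurfaces are real analytic. Hence $\spt T\subset\spt S'$.

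Since the masses agree, $S'=\pm T$ on each component $R$. Since the boundaries agree, every sign is $+$. Thus $S=T^\lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemm:plateau}]
Let $T$ be a simple minimizer with boundary $\cur{\Gamma}$, and let $\delta>0$ be small. By Lemma \ref{lemm:trim} we may apply Proposition \ref{prop:family} to $T^\delta$, with
\[ \Omega=\{d>2\delta\},\qquad\overline Q\subset\{2\delta<d<3\delta\}. \]
Put $T_t'=T_t\mres\{d>3\delta\}$. By (a), for small $t$ we have $\partial T_t'=\cur{\Gamma_t}$, where $\Gamma_t\to\Gamma^{3\delta}$ smoothly as $t\to0$. By (b) and (c), for almost every small $t$ the current $T_t'$ is a smooth compact hypersurface with multiplicity one.

We check that $T_t'$ minimizes mass when $t$ is small. Let $S_t$ be a minimizer with boundary $\cur{\Gamma_t}$. By (R4) and Lemma \ref{lemm:trim}, $\spt S_t\to\spt T^{3\delta}$, so $\spt S_t$ misses $Q$ for small $t$. The same is true of $\spt T_t'$. Since $T_t$ minimizes $J_t$,
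\[ J_t(T_t-T_t')+\MM(T_t')=J_t(T_t)\leq J_t(T_t-T_t'+S_t)\leq J_t(T_t-T_t')+\MM(S_t). \]
Thus $\MM(T_t')\leq\MM(S_t)$.

Finally, trim a thin collar from $T_t'$ to make it the unique minimizer, by Lemma \ref{lemm:trim}. The resulting boundary is as close to $\Gamma$ as we wish if $\delta$, then $t$, and then the width of this last collar are chosen small enough.
\end{proof}

\section{Theorem \ref{theo:homology}: minimizers in a homology class}\label{sec:homology}

Now let $N$ be closed. The smooth metrics on $N$ form a Baire space, so Theorem \ref{theo:homology} follows from:

\begin{theorem}\label{theo:homology.generic}
For a comeager set of smooth metrics on $N$, every minimizer in every nonzero class of $H_n(N,\ZZ)$ has the form $\sum_ik_i\cur{M_i}$, with finitely many disjoint smooth closed oriented hypersurfaces $M_i$ and integers $k_i$.
\end{theorem}

Again one lemma does the work.

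\begin{lemma}\label{lemm:homology}
If a class $\alpha\in H_n(N,\ZZ)$ contains a simple $g$-minimizer, then there are metrics arbitrarily $C^\infty$-close to $g$ for which the minimizer in $\alpha$ is unique and equals $\cur{M}$ for a smooth closed hypersurface $M$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo:homology.generic} assuming Lemma \ref{lemm:homology}]
Let $\cB_\alpha$ be the set of metrics for which $\alpha$ contains a simple minimizer with a singular point. By Lemma \ref{lemm:homology} and (R4), every open set that meets $\cB_\alpha$ contains a nonempty open set disjoint from $\cB_\alpha$. So $\cB_\alpha$ is nowhere dense, and the countable union $\bigcup_\alpha\cB_\alpha$ is meager.

Take a metric outside this union and any minimizer $T$. By the lower area bound, $\spt T$ has finitely many components. By (R1) and (R2), each of them, taken with multiplicity one, is a simple minimizer in its own class. It is therefore smooth, and $T$ has constant multiplicity on it.
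\end{proof}

The analogue of trimming is a conformal change.

\begin{lemma}\label{lemm:conformal}
A simple $g$-minimizer $T$ is the only minimizer in its class for some metrics arbitrarily $C^\infty$-close to $g$.
\end{lemma}

\begin{proof}
Choose a smooth $\rho\geq0$ that vanishes exactly on $\spt T$, and let $\tilde g=(1+\eps\rho)g$ with $\eps>0$. Any $\tilde g$-minimizer $S$ in the class of $T$ satisfies
\[ \MM_g(S)\leq\MM_{\tilde g}(S)\leq\MM_{\tilde g}(T)=\MM_g(T)\leq\MM_g(S). \]
Hence $\spt S\subset\spt T$. The constancy theorem and the equality of masses give $S=\pm T$. The class of $T$ is nonzero and $H_n(N,\ZZ)\cong H^1(N,\ZZ)$ has no torsion, so $S=T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemm:homology}]
By Lemma \ref{lemm:conformal} we may assume that the given simple minimizer is unique. Apply Proposition \ref{prop:family} with $\Omega=N$. For almost every small $t$, the current $T_t$ is a smooth connected closed hypersurface with multiplicity one. We construct metrics $g_t\to g$ for which $T_t$ minimizes mass. A second application of Lemma \ref{lemm:conformal} then finishes the proof.

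In $Q$, the current $T_t$ is a graph over $D$. Extend the function $\theta=\langle\partial_z,\nu_{T_t}\rangle$ from this graph to $Q$ so that it is independent of $z$. By (a), $\theta\to1$ smoothly as $t\to0$. Put $b=t\psi\geq0$ and define a positive definite symmetric endomorphism of $TN$ by
\[ F=(1+b\theta)\Big(I+\frac b\theta\,\partial_z\otimes\partial_z\Big)\quad\text{in }Q,\qquad F=I\quad\text{elsewhere}. \]
It is smooth because $\psi$ has compact support in $Q$. If $\nu$ is a unit vector at a point of $Q$ and $c=\langle\partial_z,\nu\rangle$, then
\begin{equation}\label{eq:CS}
\langle F\nu,\nu\rangle-\big(1+t\langle Y,\nu\rangle\big)^2=(1+b\theta)\Big(1+\frac{bc^2}\theta\Big)-(1+bc)^2=\frac b\theta(\theta-c)^2.
\end{equation}
This is nonnegative, and it vanishes when $\nu=\nu_{T_t}$.

Let $G=(\det F)^{1/n}F^{-1}$ and $g_t=g(G\,\cdot,\cdot)$. Then $g_t\to g$ smoothly as $t\to0$, and $(\det G)\,G^{-1}=F$. By Cramer's rule, on a hyperplane with $g$-unit normal $\nu$ the ratio of the $g_t$-area element to the $g$-area element is
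\[ \big(\det G\,\langle G^{-1}\nu,\nu\rangle\big)^{1/2}=\langle F\nu,\nu\rangle^{1/2}. \]
So \eqref{eq:CS} gives $\MM_{g_t}(S)\geq J_t(S)$ for every current $S$, with equality for $S=T_t$. Consequently, for every $S$ in the class $\alpha$,
\[ \MM_{g_t}(S)\geq J_t(S)\geq J_t(T_t)=\MM_{g_t}(T_t).\qedhere \]
\end{proof}

\appendix

\section{A test function on the link of a minimizing cone}\label{app:link}

The following bound is due to Simons \cite{Simons} for smooth links and to Zhu \cite{Zhu} for singular ones. For minimizing cones the proof is short.

\begin{lemma}\label{lemm:link}
Let $\bC$ be a nonflat minimizing cone, $\Sigma=\reg\bC\cap\partial B_1$, and $a=|A|$ on $\Sigma$. For every $\Lambda<n-1$ there is a compactly supported Lipschitz function $\varphi$ on $\Sigma$ with
\[ \int_\Sigma\varphi^2=1,\qquad\int_\Sigma a^2\varphi^2-|\nabla\varphi|^2>\Lambda. \]
\end{lemma}

\begin{proof}
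Simons' identity for the minimal hypersurface $\Sigma$ of the unit sphere, together with $|\nabla A|\geq|\nabla a|$, gives
\[ \tfrac12\Delta_\Sigma a^2\geq|\nabla a|^2+(n-1)a^2-a^4\quad\text{almost everywhere.} \]
Let $\eta$ be a compactly supported Lipschitz function on $\Sigma$. Multiplying by $\eta^2$ and integrating by parts,
\begin{equation}\label{eq:simons}
\int_\Sigma a^2(a\eta)^2-|\nabla(a\eta)|^2\geq(n-1)\int_\Sigma a^2\eta^2-\int_\Sigma a^2|\nabla\eta|^2.
\end{equation}

The stability inequality holds across $\sing\bC$, because $\cH^{n-2}(\sing\bC)=0$. With the upper area bound it gives $\int_{\reg\bC\cap B_r(x)}|A|^2\leq Cr^{n-2}$. By homogeneity,
\[ \int_{\Sigma\cap B_r(x)}a^2\leq Cr^{n-3}\qquad\text{for }|x|=1,\ r\leq\tfrac12. \]
In particular $\int_\Sigma a^2$ is finite. It is positive, since $\reg\bC$ is connected and $\bC$ is not a half-space.

The compact set $\sing\bC\cap\partial B_1$ has zero $\cH^{n-5}$ measure. Given $\eps>0$, cover it by finitely many balls $B_{r_i}(x_i)$ with $|x_i|=1$, $r_i\leq\frac14$ and $\sum_ir_i^{n-5}<\eps$. Let $\eta=\min_i\eta_i$, where $0\leq\eta_i\leq1$ vanishes on $B_{r_i}(x_i)$, equals one outside $B_{2r_i}(x_i)$, and satisfies $|\nabla\eta_i|\leq r_i^{-1}$. (If the set is empty, let $\eta=1$.) Then $\eta$ has compact support in $\Sigma$, and
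\[ \int_\Sigma a^2|\nabla\eta|^2+\int_\Sigma a^2(1-\eta^2)\leq C\sum_ir_i^{n-5}\leq C\eps. \]
By \eqref{eq:simons}, the function $\varphi=a\eta/\|a\eta\|_{L^2}$ has the required properties when $\eps$ is small.
\end{proof}

\end{document}
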